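\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sfin}{\mathcal{S}_{\mathrm{fin}}}
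\newcommand{\Sfinop}{\mathcal{S}_{\mathrm{fin}}^{\mathrm{op}}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\SPAN}{\mathrm{SPAN}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\LAG}{\mathrm{LAG}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\Bord}{\mathrm{Bord}^{\mathrm{or}}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
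\DeclareMathOperator{\Spec}{Spec}

\title[A Short Construction of Extended AKSZ Theories]{A Short Construction of
AKSZ Theories as Extended Topological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calaque, Haugseng and Scheimbauer proved that every shifted symplectic derived
stack determines an oriented extended topological field theory with values in
iterated Lagrangian correspondences. We give a short proof of this theorem,
including the construction of the target, over any field of characteristic zero
and without the Cobordism Hypothesis. We express the Lagrangian condition by a
colimit, which makes it stable under gluing, and we obtain the transgression of
forms as an assembly map, which makes it functorial. The fundamental classes of
bordisms then require no coherence data, because they lie in discrete spaces.
\end{abstract}

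\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The fields of a $\sigma$-model on a manifold $W$ are the maps from $W$ to a fixed
target $X$. Alexandrov, Kontsevich, Schwarz and Zaboronsky \cite{AKSZ} observed
that, for closed oriented $W$, a symplectic form $\omega$ on $X$ produces a
symplectic form
\[ \int_{[W]}\ev^*\omega \]
on the space of fields. Classical Chern--Simons theory arises in this way.
Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV} carried the construction over to
derived algebraic geometry, where $X$ is a shifted symplectic stack and the fields
form a mapping stack $X^W$. Calaque \cite{Cal} showed that a cobordism then gives a
Lagrangian correspondence, and obtained a topological field theory in the sense of
Atiyah.

The main theorem of the memoir \cite{CHS} says that this theory extends to bordisms
with corners of all codimensions, as a symmetric monoidal functor of
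$(\infty,n)$-categories. Much of the proof is spent on constructing coherence data.
Our goal is to give a short proof, in which nearly all of these data exist and are
unique for formal reasons.

\subsection{The Case of a Single Cobordism}

The ideas are already visible for an oriented cobordism $W$ between closed
$d$-manifolds $W_0$ and $W_1$. Write $A(Y)$ for the complex of closed $2$-forms on a
stack $Y$, and suppose that $\omega$ is $s$-shifted.

\begin{enumerate}[(1)]
\item The complex $A(X^K)$ is covariant in the finite space $K$, and the chains
$C_*(K)$ are freely generated by their value at a point. So $\omega$ extends
uniquely to a natural map $C_*(K)\to A(X^K)[s]$. This is the AKSZ transgression.

\item To make the span $X^{W_0}\leftarrow X^W\to X^{W_1}$ isotropic, it is therefore
enough to give a point of
\[ \bigl(C_*(W_0)\times_{C_*(W)}C_*(W_1)\bigr)[-d]\simeq C_*(W,\partial W)[-d-1]. \]
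As $W$ has no homology above its dimension, these points form a \emph{set}. The
compatibility of fundamental classes with gluing, isotopy and disjoint union is thus
a matter of equations between homology classes.

\item An $s$-shifted isotropic span $Y_0\leftarrow Y\to Y_1$ is Lagrangian when the
induced map $\TT_{Y_0}\amalg_{\TT_Y}\TT_{Y_1}\to\LL_Y[s]$ is an equivalence. When
spans are composed, both sides are glued by pushouts. For mapping stacks the
condition is Poincar\'e--Lefschetz duality.
\end{enumerate}

We will see that all three observations remain true when the interval is replaced by
a cube.

\subsection{Overview of Results}

Fix a field $\K$ of characteristic zero, a derived stack $S$ over $\K$, and integers
$s$, $d$ and $n\geq 1$ with $d+n\geq0$. Let $\Bord_{d,d+n}$ be the
$(\infty,n)$-category of oriented bordisms whose objects are closed $d$-manifolds. The
fully extended case is $d=0$. We prove the main theorem of \cite{CHS} in the following
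form.

\begin{thmx}[see \S\ref{sec:main}]\label{thm:main}
For every $s$-symplectic Artin $S$-stack $(X,\omega)$ there is a symmetric monoidal
functor of $(\infty,n)$-categories
\[ \Bord_{d,d+n}\longrightarrow\Lag_n^{S,s-d}. \]
It takes a bordism with corners $W$ to the iterated correspondence formed by the
stacks of maps from $W$ and its faces to $X$, with the Lagrangian structure
$\int_{[W]}\ev^*\omega$.
\end{thmx}

Our first task is to construct the target. We also check that it agrees with the one
in \cite{CHS}, as does its symmetric monoidal structure.

\begin{thmx}[see \S\ref{sec:lag}]\label{thm:lag}
The $s$-symplectic Artin $S$-stacks and their iterated Lagrangian correspondences form
a symmetric monoidal $(\infty,n)$-category $\Lag_n^{S,s}$.
\end{thmx}

In \S\ref{sec:aksz} we define the transgression on iterated cospans of finite spaces
that are equipped with compatible $d$-cycles. These cospans form an
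$(\infty,n)$-category $\Span_n(\Sfinop,C_*[-d])$, and we next map bordisms into it.

\begin{thmx}[see \S\S\ref{sec:cut}--\ref{sec:fund}]\label{thm:orcut}
Taking a bordism to its diagram of faces, together with its fundamental class, is a
symmetric monoidal functor
\[ \Bord_{d,d+n}\longrightarrow\Span_n(\Sfinop,C_*[-d]). \]
\end{thmx}

Theorem~\ref{thm:main} follows by composing the two. In \cite{CHS} the field theory is
also factored through a higher category of oriented stacks. Our proof does not need
this category, but the same tools recover the factorization.

\begin{thmx}[see \S\ref{sec:or}]\label{thm:or}
The $\OO$-compact $d$-oriented $S$-stacks $T$ with $X^T$ Artin, together with their
iterated oriented cospans, form a symmetric monoidal $(\infty,n)$-category
$\Or_{n,X}^{S,d}$. The AKSZ construction is a symmetric monoidal functor
$\Or_{n,X}^{S,d}\to\Lag_n^{S,s-d}$, and the functor of Theorem~\ref{thm:main} factors
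through it.
\end{thmx}

We do not reprove the separate theorem of \cite{CHS} on full dualizability, which plays
no part in the construction of the oriented theories. No result of \cite{CHS} is used in
our proofs. The standard facts that we quote are stated in Appendix~\ref{sec:app}, and
the bordism category is recalled in \S\ref{sec:bord}.

\begin{remark}[Related works]
The general plan comes from \cite{Cal,Hau,CHS}: regard Lagrangian correspondences as
non-degenerate spans of presymplectic stacks, cut bordisms into cospans of spaces, and
reduce non-degeneracy to Poincar\'e--Lefschetz duality. A bicategorical version of the
target is due to Amorim and Ben-Bassat \cite{AB}. What changes here is how the steps are
carried out. Theorem~\ref{thm:main} no longer requires the left adjoint of the twisted
arrow construction, parametrized adjunctions, semisimplicial models of chain-level
integration, or compatibility with deloopings. The fundamental classes in
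\cite[\S5.1]{CHS} are defined by integrating smooth forms, which requires
$\RR\subseteq\K$, and this restriction disappears as well.

The duality behind \S\ref{sec:boxes} is that of the hermitian Q-construction of
Calm\`es et al.\ \cite{CDH1,CDH2}. Proposition~\ref{prop:glue} is a version, in several
variables, of their gluing of algebraic cobordisms. Related local-to-global principles for
Poincar\'e duality over face posets are proved by Bianchi, Hilman, Kirstein and Kremer
\cite{BHKK}. Haugseng and Nikolaus \cite{HN} construct higher categories of algebraic
bordisms by a different method, called unfolding. The characterization of assembly maps
that we use is that of Weiss and Williams \cite{WW}, and the use of semiadditivity to
produce monoidal structures is taken from Gepner, Groth and Nikolaus \cite{GGN}.
\end{remark}

\subsection{Notation}

We work with $\infty$-categories throughout.
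\begin{itemize}
\item $\mathcal S$ denotes spaces and $\Sfin$ finite spaces.
\item $\Mod_R$ and $\Perf_R$ denote modules and perfect modules over a connective
commutative $\K$-algebra $R$. We write $P^\vee$ for the $R$-linear dual of $P$ and
$\Omega^\infty P$ for its underlying space.
\item $C_*(K)$ denotes chains with coefficients in $\K$. For a local system $\E$ of
modules on $K$ we put $C^*(K;\E)=\lim_K\E$.
\item $\Art$ denotes Artin $S$-stacks, that is, derived stacks that are geometric and
locally of finite presentation over $S$. Forms, (co)tangent complexes and mapping stacks
are taken relative to $S$.
\item $A(Y)\in\Mod_\K$ is the complex of closed $2$-forms on $Y$, so that
$\Omega^\infty A(Y)[s]$ is the space of $s$-shifted closed $2$-forms.
\item A symmetric monoidal structure is a commutative monoid, that is, a functor on finite
pointed sets $\langle r\rangle$ satisfying the Segal condition.
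\end{itemize}

\section{Higher Categories of Symplectic Stacks}\label{sec:lag}

Our goal in this section is Theorem~\ref{thm:lag}. We prove a gluing result for bilinear
pairings in \S\ref{sec:boxes}, deal with all the monoidal structures of the paper at once
in \S\ref{sec:pairs}, and apply both to tangent complexes in \S\ref{sec:lagdef}.

\subsection{Pairings on Diagrams of Boxes}\label{sec:boxes}

\begin{definition}
Let $\bj=([j_1],\dots,[j_n])$ be an object of $\Delta^n$. A \emph{box} in $\bj$ is a
product $\prod_i[p_i,q_i]$ of intervals with integer endpoints $0\le p_i\le q_i\le j_i$.
It is \emph{elementary} if $q_i-p_i\le1$ for all $i$. The boxes form a poset
$\Sigma^{\bj}$, with an arrow $x\to z$ when $z\subseteq x$. We write $\Sigma_x$ for the
poset of boxes contained in $x$, and $\Lambda_x\subseteq\Sigma_x$ for the elementary ones.

A morphism $\phi\colon\bi\to\bj$ acts on boxes through their endpoints. It is
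\emph{active} if it preserves the largest box. Put $\one=([1],\dots,[1])$, with largest
box $\square$. There is a unique active map $\alpha\colon\one\to\bj$, and every box in
$\bj$ equals $\phi(\square)$ for some $\phi\colon\one\to\bj$.
\end{definition}

\begin{definition}
A \emph{cut} $x=x'\cup x''$ of a box is obtained by splitting one factor $[p,q]$ into
$[p,c]$ and $[c,q]$. A functor $F$ on $\Sigma^{\bj}$ is \emph{cartesian} if
$F(x)\simeq F(x')\times_{F(x'\cap x'')}F(x'')$ for every cut.
\end{definition}

For a cut, we have a pushout of nerves
\begin{equation}\label{eq:cut}
\Lambda_x=\Lambda_{x'}\amalg_{\Lambda_{x'\cap x''}}\Lambda_{x''}
\end{equation}
along inclusions. Hence $x\mapsto\lim_{\Lambda_x}F$ is always cartesian. Since every
non-elementary box can be cut into smaller ones, $F$ is cartesian if and only if it is
right Kan extended from the elementary boxes. The latter is the definition used in
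\cite{Hau}.

\begin{lemma}\label{lem:boxes}
Let $\D$ be a stable $\infty$-category and $E\colon\Sigma^{\bj}\to\D$ a functor.
\begin{enumerate}[(i)]
\item The functor $E^\sharp(x):=\colim_{\Sigma_x}E$, which is covariant for inclusions of
boxes, takes cuts to pushouts.
\item If $E$ is cartesian and $\phi\colon\bi\to\bj$ is active, then
$\colim\phi^*E\to\colim E$ is an equivalence.
\item If $\bj=\one$, there is an equivalence
\[ \colim E\simeq E(\square,\partial)[n],\qquad
E(\square,\partial):=\fib\Bigl(E(\square)\to\lim_{z\ne\square}E(z)\Bigr), \]
which is natural in $E$ and compatible with exact functors.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $\Lambda_z$ is a product of zigzags, hence weakly contractible. So
$\Lambda_x\subseteq\Sigma_x$ is cofinal, and we can apply \eqref{eq:cut}.

(ii) By changing one coordinate at a time, and taking the colimit in that coordinate
first, we reduce to $n=1$. By two-out-of-three we may assume that $\phi$ is
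$\alpha\colon[1]\to[j]$. The case $j=0$ holds because $\Sigma^1$ is weakly contractible.
For $j\geq1$, let $\Sigma'\subseteq\Sigma^j$ consist of the intervals containing $0$ or
$j$. This is a union of two chains starting at $[0,j]$, so
\[ \colim_{\Sigma'}E\simeq E[0,0]\amalg_{E[0,j]}E[j,j]\simeq\colim\alpha^*E. \]
It remains to see that $E$ is left Kan extended from $\Sigma'$. At an interval $[p,q]$
with $0<p\le q<j$, this asks that
\[ E[0,q]\amalg_{E[0,j]}E[p,j]\longrightarrow E[p,q] \]
be an equivalence. The square in question is a pullback, by pasting the pullback squares
for the cuts of $[0,j]$ and $[0,q]$ at $p$. Since $\D$ is stable, it is also a pushout.

(iii) For $n=1$, both sides are the cofibre of $E(\square)\to E(0)\oplus E(1)$. In general,
$E\mapsto E(\square,\partial)$ is right adjoint to the functor that places an object at
$\square$ and $0$ elsewhere. That functor is the composite of its one-variable versions, so
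the same is true of its right adjoint. The colimit can also be taken one variable at a
time, so we may iterate the case $n=1$.
\end{proof}

We will also apply the lemma to $\D^{\op}$. For $G\colon\Sigma^{\one,\op}\to\D$, part (iii)
then reads
\begin{equation}\label{eq:dual}
\lim G\simeq\cofib\Bigl(\colim_{z\neq\square}G(z)\to G(\square)\Bigr)[-n].
\end{equation}

\begin{definition}
A \emph{pairing} of degree $s$ between $E,F\colon\Sigma^{\bj}\to\Mod_R$ is a map
$\beta\colon\colim(E\otimes F)\to R[s]$. For boxes $x\subseteq x'$ it gives a map
\[ E^\sharp(x)\otimes F(x')\longrightarrow(E\otimes F)^\sharp(x)\longrightarrow R[s]. \]
These maps are natural in the pair $x\subseteq x'$, so they define a natural transformation
\[ \theta_x\colon E^\sharp(x)\longrightarrow F(x)^\vee[s]. \]
We call $\beta$ \emph{non-degenerate at $x$} if $\theta_x$ is an equivalence.
\end{definition}

\begin{proposition}\label{prop:glue}
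Let $\beta$ be a pairing between cartesian diagrams on $\Sigma^{\bj}$.
\begin{enumerate}[(i)]
\item If $\beta$ is non-degenerate at all elementary boxes in $x$, then it is
non-degenerate at $x$.
\item For any $\phi\colon\bi\to\bj$, the pairing $\phi^*\beta$ is non-degenerate at $x$ if
and only if $\beta$ is non-degenerate at $\phi(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The source of $\theta$ takes cuts to pushouts by Lemma~\ref{lem:boxes}(i), and its target
does so because $F$ is cartesian. This gives (i) by induction on the size of $x$. For (ii),
note that $\phi$ restricts to an active map from $x$ to $\phi(x)$. So
$(\phi^*E)^\sharp(x)\to E^\sharp(\phi(x))$ is an equivalence by Lemma~\ref{lem:boxes}(ii),
and it identifies the two maps $\theta$.
\end{proof}

\begin{remark}[Comparison of definitions]\label{rmk:compare}
In \cite{CHS} a pairing on a cube $\Sigma^{\one}$, of any dimension, is encoded by a diagram
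with values $E(z)$ at objects $z$ and $F(w)^\vee[s]$ at objects $w^\vee$. There is an arrow
$z\to w^\vee$ when the faces $z$ and $w$ meet. The pairing is called non-degenerate if this
diagram exhibits $E(\square)$ as the limit of the remaining objects. Let us check that this
is our condition at $\square$.

Among the remaining objects, the proper faces together with $\square^\vee$ form a coinitial
subposet. Indeed, for $w\ne\square$ the poset of proper faces meeting $w$ deformation
retracts, by $z\mapsto z\cap w$, onto $\Sigma_w$, which is weakly contractible. The other
comma posets have terminal objects. So the condition of \cite{CHS} says that the cocone
$E\to L:=F(\square)^\vee[s]$ is a limit diagram, with initial vertex $E(\square)$. Ours says
that it is a colimit diagram.

The constant diagram at $L$ is both. Writing $E'=\fib(E\to L)$, the two conditions therefore
become $E'(\square,\partial)=0$ and $\colim E'=0$. These are equivalent by
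Lemma~\ref{lem:boxes}(iii).
\end{remark}

\subsection{Decorated Spans and Their Monoidal Structures}\label{sec:pairs}

\begin{definition}
A \emph{pair} $(\C,B)$ is an $\infty$-category $\C$ with finite limits, together with an
arbitrary functor $B\colon\C^{\op}\to\Mod_\K$. A morphism $(\C,B)\to(\C',B')$ is a functor
$F\colon\C\to\C'$ preserving finite limits, together with a map $B\to B'F$. We write $\Pair$
for the resulting $\infty$-category.
\end{definition}

Let $\C_B\to\C$ be the right fibration classified by $\Omega^\infty B$. Then $\C_B$ has
pullbacks, which are computed in $\C$. We write $\SPAN_n(\C,B)$ and $\Span_n(\C,B)$ for the
$n$-uple and $n$-fold Segal spaces of spans in $\C_B$ (see \S\ref{app:cat}). Thus a point of
$\SPAN_n(\C,B)_{\bj}$ is a cartesian diagram $Y\colon\Sigma^{\bj}\to\C$ together with a point
of
\begin{equation}\label{eq:fibre}
\Omega^\infty\lim_z B(Y(z)).
\end{equation}

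\begin{lemma}\label{lem:semiadd}
$\Pair$ is semiadditive, and so is the $\infty$-category of $\infty$-categories with finite
limits and functors preserving them.
\end{lemma}

\begin{proof}
The pair $(*,0)$ is a zero object. The product of $(\C_1,B_1)$ and $(\C_2,B_2)$ is
$(\C_1\times\C_2,\,B_1p_1\oplus B_2p_2)$, where $p_h$ are the projections. Let $i_h$ be the
right adjoint of $p_h$, which inserts the terminal object in the other factor. A functor $F$
out of $\C_1\times\C_2$ that preserves finite limits is $Fi_1p_1\times Fi_2p_2$. So giving $F$
is the same as giving $Fi_1$ and $Fi_2$, which proves the second claim. Moreover
$\Nat(B_hp_h,B'F)\simeq\Nat(B_h,B'Fi_h)$ by adjunction. Hence the product of the two pairs is
also their coproduct.
\end{proof}

\begin{corollary}\label{cor:monoidal}
The functors $\SPAN_n$ and $\Span_n$ on $\Pair$ lift uniquely to commutative monoids. In
particular, every morphism of pairs induces a symmetric monoidal functor. The tensor product
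is given by $(c,b)\otimes(c',b')=(c\times c',\,\mathrm{pr}_1^*b+\mathrm{pr}_2^*b')$.
\end{corollary}

\begin{proof}
Both functors preserve finite products, so the result of \cite{GGN} recalled in
\S\ref{app:cat} applies. The displayed formula is the fold map of the pair.
\end{proof}

\begin{remark}
The monoidal structures of \cite{CHS} are defined instead by the deloopings
$\Span_{n+1}(\C,B[1])(1,1)\simeq\Span_n(\C,B)$, which come from $\Omega B[1]\simeq B$. These
are natural in the pair. They therefore define a lift as in Corollary~\ref{cor:monoidal},
which by uniqueness is the same as ours.
\end{remark}

\subsection{Iterated Lagrangian Correspondences}\label{sec:lagdef}

The objects of $\Art_{A[s]}$ are the $s$-presymplectic stacks. Consider a diagram
$Y\colon\Sigma^{\bj}\to\Art_{A[s]}$, a box $x$, and a point $y\colon\Spec k\to Y(x)$ with $k$
a field. The tangent complexes at the images of $y$ form a diagram
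$z\mapsto\TT_yY(z)$ on $\Sigma_x$ with values in $\Perf_k$. By \eqref{eq:underlying}, the point
\eqref{eq:fibre} gives a pairing of degree $s$ of this diagram with itself. We call it the
\emph{tangent pairing} at $y$.

\begin{definition}
$Y$ is \emph{Lagrangian at $x$} if for all such $y$ the tangent pairing is non-degenerate at
$x$. Equivalently, the map of perfect complexes
\[ \colim_{z\subseteq x}\,\TT_{Y(z)}|_{Y(x)}\longrightarrow\LL_{Y(x)}[s] \]
is an equivalence. We write $\LAG_{\bj}\subseteq\SPAN_n(\Art,A[s])_{\bj}$ for the components of
the cartesian diagrams that are Lagrangian at every box.
\end{definition}

At a vertex this says that $Y(x)$ is symplectic. At an elementary box of dimension $m$ it says
that $Y|_{\Sigma_x}$ is an $m$-uple Lagrangian correspondence in the sense of \cite{CHS}, by
Remark~\ref{rmk:compare}.

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
Tangent complexes commute with pullbacks, so Proposition~\ref{prop:glue} applies to the tangent
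pairings of a cartesian diagram. By part (ii), the spaces $\LAG_{\bj}$ are preserved by all
simplicial operators. By part (i), a cartesian diagram lies in $\LAG_{\bj}$ as soon as its
restrictions to the elementary boxes do. Hence $\LAG$ inherits the Segal condition. It contains
the unit and is closed under tensor products, because the tangent pairing of a tensor product is
the orthogonal sum of those of the factors. So it is a commutative submonoid of
$\SPAN_n(\Art,A[s])$.

Let $\Lag_n^{S,s}$ be its underlying $n$-fold Segal space. This is levelwise a union of
components of the complete $n$-fold Segal space $\Span_n(\Art,A[s])$. It is therefore complete:
an invertible morphism in it is also invertible in the larger object, and so lies in the
component of the identity of its source.
\end{proof}

\section{Transgression as an Assembly Map}\label{sec:aksz}

In this section we construct the AKSZ functor on cospans of finite spaces, and give a criterion
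for its values to be Lagrangian.

\subsection{The Construction on Forms}

\begin{lemma}\label{lem:free}
Evaluation at the point, with its canonical $0$-chain, identifies the space of morphisms
$(\Sfinop,C_*)\to(\C,B)$ with the space of objects of $\C_B$.
\end{lemma}

\begin{proof}
$\Sfinop$ is freely generated by the point under finite limits \cite[\S1.4.2]{HA}. So a functor
$\Sfinop\to\C$ preserving finite limits has the form $K\mapsto c^K=\lim_Kc$ for a unique $c$. The
functor $C_*$ is left Kan extended from the point. So a natural map $C_*(K)\to B(c^K)$ is the
same as a map $\K\to B(c)$.
\end{proof}

\begin{construction}\label{con:tr}
For an $s$-presymplectic stack $(X,\omega)$, Lemma~\ref{lem:free} gives a natural map
$\tr_\omega\colon C_*(K)\to A(X^K)[s]$. Shifting it by $-d$ gives a morphism of pairs. By
Corollary~\ref{cor:monoidal} we obtain a map of commutative monoids
\begin{equation}\label{eq:aksz}
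\SPAN_n(\Sfinop,C_*[-d])\longrightarrow\SPAN_n(\Art,A[s-d]).
\end{equation}
\end{construction}

\begin{remark}\label{rmk:ptvv}
This is the AKSZ construction of \cite{PTVV}. The stack $X^K$ is the stack of maps from the Betti
stack $K_B=\colim_KS$ to $X$. By naturality for the points $q\in K$, the map $\tr_\omega$ is the
element
\[ (\ev_q^*\omega)_{q\in K}\in\lim_KA(X^K)[s]\simeq C^*(K)\otimes A(X^K)[s]. \]
This is $\ev^*\omega$, viewed as a form on $X^K\times_SK_B$ relative to $K_B$. Evaluating on a
cycle $\mu$ thus gives $\tr_\omega(\mu)=\int_\mu\ev^*\omega$.
\end{remark}

\subsection{Non-Degeneracy}

\begin{proposition}\label{prop:nondeg}
Let $N$ be a compact oriented $(d+n)$-manifold with boundary. Let
$K\colon\Sigma^{\one,\op}\to\Sfin$ be a diagram for which
$\colim_{z\ne\square}K_z\to K_\square$ is the inclusion $\partial N\to N$. Suppose that
$\mu\in\Omega^\infty\lim_zC_*(K_z)[-d]$ corresponds under \eqref{eq:dual} to the fundamental class
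in $H_{d+n}(N,\partial N)$. If $X$ is symplectic, then the image of $(K,\mu)$ under
\eqref{eq:aksz} is Lagrangian at $\square$.
\end{proposition}

\begin{proof}
Fix a $k$-point $y$ of $X^N$. It gives a local system $\E\colon N\to\Perf_k$ with
$\E_q=\TT_{y(q)}X$, and $\omega$ gives a perfect pairing $\E\otimes\E\to k[s]$. Tangent complexes
commute with finite limits, so $\TT_yX^L\simeq C^*(L;\E)$, naturally in
$L\in(\Sfin)_{/N}$.

We now have two natural transformations
\[ C_*(L)\longrightarrow\bigl(C^*(L;\E)\otimes C^*(L;\E)\bigr)^\vee[s]. \]
The first is $\tr_\omega$ followed by \eqref{eq:underlying}. The second evaluates a chain on the cup
product $C^*(L;\E)\otimes C^*(L;\E)\to C^*(L;k)[s]$. Their common source is left Kan extended from
the full subcategory $N\subseteq(\Sfin)_{/N}$ of points. On this subcategory both restrict to the
family $q\mapsto\omega_{y(q)}$. Hence the two transformations are equivalent.

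It follows that $\theta_\square$ is adjoint to the composite
\[ \colim_zC^*(K_z;\E)\otimes C^*(N;\E)\xrightarrow{\ \cup\ }\colim_zC^*(K_z;k)[s]
\xrightarrow{\ \mu\ }k[s-d]. \]
By Lemma~\ref{lem:boxes}(iii), including its naturality and its compatibility with duals, this is the
$n$-fold shift of
\[ C^*(N,\partial N;\E)\otimes C^*(N;\E)\xrightarrow{\ \cup\ }C^*(N,\partial N;k)[s]
\xrightarrow{\ [N]\ }k[s-d-n]. \]
Since $\E\simeq\E^\vee[s]$, this pairing is perfect by Poincar\'e--Lefschetz duality
(\S\ref{app:mfd}).
\end{proof}

\section{From Bordisms to Cospans of Spaces}\label{sec:cut}

In this section we send a bordism to its diagram of faces. We recall the bordism category in
\S\ref{sec:bord} and construct the functor in \S\ref{sec:cutting}. Orientations are not used
until \S\ref{sec:fund}.

\subsection{The Bordism Category}\label{sec:bord}

Calaque and Scheimbauer \cite{CS} construct simplicial sets $\sB\langle r\rangle_{\bj}$, strictly
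functorial in $\langle r\rangle$ and $\bj$, which present a commutative monoid in $n$-fold Segal
spaces. Its completion is $\Bord_{d,d+n}$. We use the monoidal structure of \cite[\S7.1]{CS}, which
is compared there with the one defined by deloopings. We abbreviate $\sB\langle1\rangle$ to $\sB$.

Let $\Delta_e^l\cong\RR^l$ be the extended simplex. An $l$-simplex of $\sB\langle r\rangle_{\bj}$
provides the following data.
\begin{enumerate}[(1)]
\item Intervals $I^i_h=(a^i_h,b^i_h)$ for $1\le i\le n$ and $0\le h\le j_i$. Their endpoints
$a^i_h<b^i_h$ are smooth functions on $\Delta^l_e$ and are non-decreasing in $h$. For a box
$z=\prod[p_i,q_i]$ put
\[ U_z=\{(u,\tau)\in\RR^n\times\Delta^l_e: a^i_{p_i}(\tau)<u_i<b^i_{q_i}(\tau)\text{ for all }i\}, \]
and write $U$ for this set when $z$ is the largest box.
\item A $(d+n+l)$-dimensional submanifold $M\subseteq V\times U$ without boundary, with
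$V\subset\RR^\infty$ finite-dimensional. The projection
$\pi=(\pi_1,\dots,\pi_n,\tau)\colon M\to U$ is proper, and $\tau$ is a submersion with a fibrewise
orientation.
\item A locally constant labelling $M\to\{1,\dots,r\}$.
\end{enumerate}
These satisfy the following transversality condition.
\begin{enumerate}[(T)]
\item Let $J\subseteq\{1,\dots,n\}$. If at a point of $M$ each $\pi_i$ with $i\in J$ lies in one of
the intervals $I^i_h$, then $((\pi_i)_{i\in J},\tau)$ is a submersion there.
\end{enumerate}
The definition imposes further conditions, which we will not need.

Put $M_z=\pi^{-1}(U_z)$. A morphism $\phi\colon\bi\to\bj$ acts by reindexing the intervals and
restricting $M$ to the new set $U$. Hence we have an equality
\begin{equation}\label{eq:strict}
(\phi^*M)_z=M_{\phi(z)}.
\end{equation}
Simplicial operators in $l$ act by pullback. A pointed map $\langle r\rangle\to\langle r'\rangle$
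discards the components whose label goes to the base point and relabels the others.

\subsection{Cutting Bordisms}\label{sec:cutting}

The functor will be $M\mapsto(M_z)_z$. To understand the homotopy types of the open manifolds $M_z$ we
use compact pieces of them.

\begin{definition}
Let $M$ be an $l$-simplex and $z=\prod[p_i,q_i]$ a box. A \emph{core} of $M_z$ is a subset
\[ N=\{u_i\le\pi_i\le v_i\text{ for all }i\}, \]
where $u_i\in I^i_{p_i}$ and $v_i\in I^i_{q_i}$ are smooth functions of $\tau$, and for each $i$ either
$u_i<v_i$ everywhere or $u_i=v_i$ everywhere. The core is \emph{thick} if $u_i<v_i$ for all $i$.
\end{definition}

Thick cores always exist, even if the intervals overlap or coincide: take
$u_i=(2a^i_{p_i}+b^i_{p_i})/3$ and $v_i=(a^i_{q_i}+2b^i_{q_i})/3$.

\begin{lemma}\label{lem:core}
For any core $N$ of $M_z$, the map $\tau\colon N\to\Delta^l_e$ is a trivial bundle of compact manifolds
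with corners, and the inclusion $N\to M_z$ is a weak equivalence.
\end{lemma}

\begin{proof}
The first claim follows from properness, (T) and Ehresmann's theorem (\S\ref{app:mfd}). For
$0<\varepsilon<1$, let $N^\varepsilon$ be the core with walls
\[ a^i_{p_i}+\varepsilon(u_i-a^i_{p_i})\qquad\text{and}\qquad
b^i_{q_i}+\varepsilon(v_i-b^i_{q_i}). \]
Every compact subset of $M_z$ lies in some $N^\varepsilon$. So it suffices to show that $N$ is a
deformation retract of $N^\varepsilon$. Move the $2n$ walls one at a time. Each step attaches a slab on
which the relevant coordinate $\pi_i$ stays inside a single interval $I^i_h$. After rescaling, this
coordinate and $\tau$ give a proper map from the slab to $[0,1]\times\Delta^l_e$. By (T) and Ehresmann's
theorem this is a trivial bundle. The slab is therefore a collar on the old wall, and deformation
retracts onto it.
\end{proof}

\begin{proposition}\label{prop:cut}
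The assignment $M\mapsto(M_z)_z$ defines a map of commutative monoids $\sB\to\SPAN_n(\Sfinop)$.
\end{proposition}

\begin{proof}
Let $\mathrm{Top}\langle r\rangle$ be the category of topological spaces over $\{1,\dots,r\}$. It is
strictly functorial in $\langle r\rangle$, by discarding and relabelling. Let
$\Delta_{/\sB\langle r\rangle_{\bj}}$ be the category of simplices. Our assignment is a functor of
ordinary categories
\[ \Delta_{/\sB\langle r\rangle_{\bj}}\longrightarrow
\Fun(\Sigma^{\bj,\op},\mathrm{Top}\langle r\rangle), \]
where a morphism of simplices acts by the projection from a pullback of $M$ to $M$. It is strictly natural
in $\langle r\rangle$, and in $\bj$ by \eqref{eq:strict}.

By Lemma~\ref{lem:core}, each $M_z$ has the homotopy type of a finite complex, and the inclusion of any
fibre of $\tau$ into $M_z$ is a weak equivalence. So the functor takes every morphism of simplices to a weak
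equivalence. For a cut $x=x'\cup x''$, the open sets $M_{x'}$ and $M_{x''}$ cover $M_x$ and intersect in
$M_{x'\cap x''}$. So cuts go to homotopy pushouts.

A simplicial set is naturally equivalent to the classifying space of its category of simplices. After
inverting weak equivalences we thus obtain maps
\[ \sB\langle r\rangle_{\bj}\longrightarrow\SPAN_n\bigl((\Sfinop)^r\bigr)_{\bj}, \]
natural in $\langle r\rangle$ and $\bj$. Discarding and relabelling preserve finite homotopy colimits. So
they make $\Sfinop$ a commutative monoid among $\infty$-categories with finite limits, and by
Lemma~\ref{lem:semiadd} there is only one such structure.
\end{proof}

\section{From Orientations to Fundamental Classes}\label{sec:fund}

Our goal in this section is to lift the map of Proposition~\ref{prop:cut} to $\SPAN_n(\Sfinop,C_*[-d])$. We
show in \S\ref{sec:discrete} that this amounts to finding a section of a covering space, construct the section
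in \S\ref{sec:section}, and deduce Theorem~\ref{thm:main} in \S\ref{sec:main}.

\subsection{Fundamental Classes Form a Set}\label{sec:discrete}

For a simplex $M$ of $\sB_{\bj}$ put
\[ H(M)=\lim_zC_*(M_z)[-d]. \]
By \eqref{eq:fibre}, the space of lifts of the diagram $(M_z)_z$ is $\Omega^\infty H(M)$. A morphism
$\phi\colon\bi\to\bj$ gives a restriction map $\phi^*\colon H(M)\to H(\phi^*M)$. This is an equivalence when
$\phi$ is active, by the dual of Lemma~\ref{lem:boxes}(ii).

Suppose that $M$ is a vertex of $\sB_{\one}$, and let $N$ be a thick core of $M_\square$. Then $N$ is a compact
oriented $(d+n)$-manifold with corners. The preimages $N_z$ of the faces of the cube $\prod[u_i,v_i]$ are cores
of the $M_z$. The diagrams $(N_z)_z$ and $(M_z)_z$ are therefore equivalent, by Lemma~\ref{lem:core}. For each
$z$, the union of the smaller faces is $\partial N_z$, and $\partial N_z\to N_z$ is a cofibration. So the
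homotopy colimit of the proper faces is $\partial N$, and \eqref{eq:dual} gives
\begin{equation}\label{eq:rel}
H(M)\simeq C_*(N,\partial N)[-d-n].
\end{equation}

\begin{proposition}\label{prop:discrete}
For every $\bj$ and every vertex $M$ of $\sB_{\bj}$, the space $\Omega^\infty H(M)$ is discrete.
\end{proposition}

\begin{proof}
By restricting along the active map $\alpha\colon\one\to\bj$ we may assume that $\bj=\one$. Then
$\pi_mH(M)\cong H_{d+n+m}(N,\partial N)$ by \eqref{eq:rel}, and this vanishes for $m>0$.
\end{proof}

\subsection{The Fundamental Class}\label{sec:section}

\begin{definition}\label{def:mu}
For a vertex $M$ of $\sB_{\one}$, let $\mu_M\in\pi_0H(M)$ correspond under \eqref{eq:rel} to the fundamental
class of a thick core. For a vertex $M$ of $\sB_{\bj}$, define $\mu_M$ by
$\alpha^*\mu_M=\mu_{\alpha^*M}$.
\end{definition}

\begin{lemma}\label{lem:path}
The class $\mu_M$ does not depend on the core. If $M$ is a $1$-simplex with vertices $M^0$ and $M^1$, then
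$\mu_{M^0}$ and $\mu_{M^1}$ have the same image in $\pi_0H(M)$.
\end{lemma}

\begin{proof}
We may assume that $\bj=\one$. The conditions on the walls of a thick core are open and convex. So any thick
cores of $M^0$ and $M^1$ extend, by a partition of unity, to a thick core $N$ of the $1$-simplex $M$. By
Lemma~\ref{lem:core}, $(N,\partial N)$ is a trivial bundle of oriented manifolds over $\Delta^1_e$. The fundamental
classes of its two fibres therefore agree in $H_{d+n}(N,\partial N)$. Taking $M$ degenerate gives the first claim.
\end{proof}

The following is the only compatibility that needs an argument. It covers all face and degeneracy maps at once.

\begin{proposition}\label{prop:natural}
We have $\phi^*\mu_M=\mu_{\phi^*M}$ for every vertex $M$ of $\sB_{\bj}$ and every $\phi\colon\bi\to\bj$.
\end{proposition}

\begin{proof}
For active $\phi$ this holds by definition, since $\phi\alpha=\alpha$. By precomposing with $\alpha$ we may
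therefore assume that $\bi=\one$. Put $\three=([3],\dots,[3])$, and let $\iota\colon\one\to\three$ pick out the
central box $[1,2]^n$. Any $\phi\colon\one\to\bj$ is $\iota$ followed by an active map, given in the $i$th
coordinate by $(0,1,2,3)\mapsto(0,\phi_i(0),\phi_i(1),j_i)$. So we may assume that $\bj=\three$ and $\phi=\iota$.

The numbers $t^i_h=a^i_h+\frac{h+1}{5}(b^i_h-a^i_h)\in I^i_h$ are strictly increasing in $h$. Using them as walls
gives a diagram of cores $N_z\subseteq M_z$ for $z\in\Sigma^{\three}$. Let $N$ and $N'$ be the cores for the largest
box and the central box. They are thick cores for $\alpha^*M$ and $\iota^*M$. We must show that
$\iota^*\mu_M\in H_{d+n}(N',\partial N')$ is the fundamental class. It suffices to check that it restricts to the
local orientation at every interior point $\xi$ of $N'$.

Let $G$ be the diagram on $\Sigma^{\one,\op}$ with value $C_*(M,M\setminus\xi)[-d]$ at $\square$ and $0$ elsewhere.
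Let $\sigma\colon\three\to\one$ be given in each coordinate by $(0,1,2,3)\mapsto(0,0,1,1)$. Then $\xi\in N_z$ if and
only if $\sigma(z)=\square$. So the maps $C_*(N_z)\to C_*(M,M\setminus\xi)$, which vanish at the chain level when
$\xi\notin N_z$, form a map of diagrams $C_*(N_\bullet)[-d]\to\sigma^*G$. Write
\[ \lambda\colon H(M)\longrightarrow\lim\sigma^*G \]
for its limit.

We have $\sigma\alpha=\sigma\iota=\mathrm{id}$. Hence both maps
$\alpha^*,\iota^*\colon\lim\sigma^*G\to\lim G$ are left inverses of $\sigma^*$. Since $\sigma$ is active, $\sigma^*$ is
an equivalence by the dual of Lemma~\ref{lem:boxes}(ii). It follows that
\[ \alpha^*\lambda(\mu_M)=\iota^*\lambda(\mu_M)\quad\text{in}\quad
\pi_0\lim G\cong H_{d+n}(M,M\setminus\xi). \]
By the naturality of \eqref{eq:dual}, the left side is the image of $\alpha^*\mu_M=[N]$, which is the local orientation
at $\xi$. The right side is the image of $\iota^*\mu_M$.
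\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orcut}]
Let $\widetilde{\sB}\to\sB$ be the pullback, along the map of Proposition~\ref{prop:cut}, of the map of commutative
monoids
\[ \SPAN_n(\Sfinop,C_*[-d])\longrightarrow\SPAN_n(\Sfinop). \]
Consider a vertex of $\sB\langle r\rangle_{\bj}$ with labelled parts $M_1,\dots,M_r$. The fibre over it is
$\prod_h\Omega^\infty H(M_h)$, which is discrete by Proposition~\ref{prop:discrete}. So each
$\widetilde{\sB}\langle r\rangle_{\bj}\to\sB\langle r\rangle_{\bj}$ is a covering.

By Lemma~\ref{lem:path}, the classes $(\mu_{M_h})_h$ define a section of this covering. A section of a covering is the
same as a union of components that maps to the base by an equivalence. These unions of components are preserved by the
operators in $\bj$, by Proposition~\ref{prop:natural}. They are preserved by the operators in $\langle r\rangle$, because
the fundamental class of a disjoint union is the sum of those of its parts. They therefore form a subdiagram of
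$\widetilde{\sB}$ that maps to $\sB$ by an equivalence. This gives a map of commutative monoids
\begin{equation}\label{eq:orcut}
\sB\longrightarrow\SPAN_n(\Sfinop,C_*[-d]).
\end{equation}
Since $\sB$ is an $n$-fold Segal space, the map factors through $\Span_n(\Sfinop,C_*[-d])$. Since the latter is complete,
it extends to the completion $\Bord_{d,d+n}$.
\end{proof}

\begin{remark}\label{rmk:values}
Suppose that $\bj$ has $m$ entries $[1]$ and that its other entries are $[0]$. A vertex $M$ of $\sB_{\bj}$ then represents
a $(d+m)$-dimensional bordism $W$, namely a core with $u_i<v_i$ in exactly those $m$ directions. By Ehresmann's theorem,
a thick core of $\alpha^*M$ is a product $W\times[0,1]^{n-m}$, compatibly with the faces. The equivalence $\alpha^*$ is
then the cross product with the fundamental class of the cube. So $\mu_M\in H_{d+m}(W,\partial W)$ is the fundamental
class of $W$. The only ambiguity is the convention for orienting $W$. We fix the sign in \eqref{eq:dual} so that, for
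$d=0$, the positively oriented point has class $1$.
\end{remark}

\subsection{The Field Theory}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compose \eqref{eq:orcut} with \eqref{eq:aksz}, and let $Y$ be the image of a vertex $M$ of $\sB_{\bj}$. We claim that $Y$
is Lagrangian at every box. Write the box as $\phi(\square)$ with $\phi\colon\one\to\bj$. By
Proposition~\ref{prop:glue}(ii), it suffices to show that $\phi^*Y$ is Lagrangian at $\square$. But $\phi^*Y$ is the image
of $\phi^*M$, whose class is by definition the fundamental class of a thick core. So the claim follows from
Proposition~\ref{prop:nondeg}.

The composite is thus a map of commutative monoids $\sB\to\LAG$. As before, it induces a symmetric monoidal functor
$\Bord_{d,d+n}\to\Lag_n^{S,s-d}$. Its values are as stated, by Remarks~\ref{rmk:ptvv} and~\ref{rmk:values}.
\end{proof}

By Lemma~\ref{lem:free}, the construction is natural for equivalences of symplectic stacks.

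\section{General Oriented Sources}\label{sec:or}

The main theorem is now proved. In this section we replace finite spaces by oriented stacks and prove
Theorem~\ref{thm:or}.

\subsection{Oriented Cospans}

An $S$-stack $T$ is \emph{$\OO$-compact} if, for every $\Spec R\to S$, the functor
$\Gamma(T_R,-)\colon\QCoh(T_R)\to\Mod_R$ preserves colimits and dualizable objects. In that case
\begin{equation}\label{eq:proj}
\Gamma(T_R,\E)\otimes_RP\simeq\Gamma(T_R,\E\otimes_RP)
\end{equation}
for all $R$-modules $P$, since both sides preserve colimits in $P$ and agree for $P=R$ (this is the argument of
\cite{BFN}). Taking $P$ to be an $R$-algebra shows that the modules $\Gamma(T_R,\E)$ form a quasicoherent sheaf
$\Gamma_S\E$ on $S$, compatibly with base change. Conditions on it can therefore be tested over affines.

Let $\T$ be the $\infty$-category of $\OO$-compact $S$-stacks $T$ for which $X^T$ is Artin. Both $\Gamma$ and $X^{(-)}$
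take colimits of stacks to limits, so $\T$ is closed under finite colimits. Putting
\[ O(T)=\hom(\Gamma_S\OO_T,\OO_S)\in\Mod_\K, \]
we obtain a pair $(\T^{\op},O)$. A point of $\Omega^\infty O(T)[-d]$ is a \emph{$d$-preorientation} of $T$.

\begin{definition}
Let $T$ be a point of $\SPAN_n(\T^{\op},O[-d])_{\bj}$ and $x$ a box. For $\Spec R\to S$ and a dualizable sheaf $\E$ on
$T(x)_R$, the preorientations give a pairing of degree $-d$ between the cartesian diagrams
\[ z\mapsto\Gamma(T(z)_R,\E)\qquad\text{and}\qquad z\mapsto\Gamma(T(z)_R,\E^\vee) \]
on $\Sigma_x$. We call $T$ \emph{oriented at $x$} if all these pairings are non-degenerate at $x$.
\end{definition}

By Remark~\ref{rmk:compare}, on elementary boxes this is the notion of \cite{CHS}. The proof of Theorem~\ref{thm:lag}
applies without change, with these pairings in place of the tangent pairings. It shows that the diagrams that are
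oriented at every box define a symmetric monoidal $(\infty,n)$-category $\Or_{n,X}^{S,d}$.

\subsection{Transgression}

\begin{construction}
Let $Y\in\Art$ and $T\in\T$. We use the description \eqref{eq:forms} of closed forms. A square from
$\Spec B\to\Spec R$ to $Y\to S$, together with a map $\Spec C\to T_R$, gives a square from
$\Spec(B\otimes_RC)\to\Spec C$ to $Y\times_ST\to T$. Applying \eqref{eq:proj} in each weight, we find
\[ \lim_C\DR(B\otimes_RC/C)\simeq\lim_C\bigl(\DR(B/R)\otimes_RC\bigr)\simeq
\DR(B/R)\otimes_R\Gamma(T_R,\OO). \]
Now pair the last factor with $O(T)$ and take the limit over all squares. The result is the integration map of
\cite{PTVV},
\[ \kappa\colon A(Y\times_ST/T)\longrightarrow\hom(O(T),A(Y)), \]
which is contravariantly natural in both $Y$ and $T$. On underlying $2$-forms, it is given by the projection formula
\begin{equation}\label{eq:weight2}
\Gamma(Y\times_ST,\Lambda^2\LL_Y)\simeq\Gamma(Y,\Lambda^2\LL_Y\otimes\Gamma_S\OO_T),
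\end{equation}
followed by the pairing with $O(T)$.

Sending $g\colon Y\times_ST\to X$ to $\kappa(g^*\omega)$ gives a map
\[ \Map_S(Y,X^T)\longrightarrow\Map(O(T),A(Y)[s]), \]
natural in $Y$ and $T$. By the Yoneda lemma in $Y$, this is the same as a natural transformation
$O(T)\to A(X^T)[s]$. It is given by $\nu\mapsto\int_\nu\ev^*\omega$, and it defines a morphism of pairs
\begin{equation}\label{eq:general}
(\T^{\op},O)\longrightarrow(\Art,A[s]).
\end{equation}
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:or}]
By Corollary~\ref{cor:monoidal}, the shift of \eqref{eq:general} by $-d$ gives a symmetric monoidal functor on iterated
spans. We must show that it takes oriented diagrams to Lagrangian ones.

Fix $T^0\in\T$ and a $k$-point of $X^{T^0}$, that is, a map $f\colon T^0_k\to X$ over $S$. Put $\E=f^*\TT_X$. Let $T\in\T$
lie over $T^0$, and let $(Y,y)$ be an Artin stack with a $k$-point over the same point of $S$. A pointed map $Y\to X^T$ is
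a map $g\colon Y\times_ST\to X$ whose restriction along $y$ is identified with $f$. Its derivative along $Y$ is a map
\[ dg\colon\TT_yY\longrightarrow\Gamma(T_k,\E), \]
natural in $Y$, $T$ and $g$. For $g=\ev$ it is the equivalence $\TT_fX^T\simeq\Gamma(T_k,\E)$ of \S\ref{app:dag}.

Underlying $2$-forms are natural for maps of relative Artin stacks, so the underlying form of $g^*\omega$ is
$\omega\circ(dg\otimes dg)$. By \eqref{eq:weight2}, the value at $y$ of $\kappa(g^*\omega)(\nu)$ is therefore
\[ \TT_yY\otimes\TT_yY\xrightarrow{dg\otimes dg}\Gamma(T_k,\E)\otimes\Gamma(T_k,\E)
\xrightarrow{\ \omega\ }\Gamma(T_k,\OO)[s]\xrightarrow{\ \nu\ }k[s], \]
naturally in $Y$, $T$, $g$ and $\nu$. By the Yoneda lemma again, this describes the bilinear form on $\TT_fX^T$ naturally
in $T$.

Apply this to a diagram $T$ with $T^0=T(x)$. After identifying $\E$ with $\E^\vee[s]$ by $\omega$, the tangent pairing of
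$X^T$ at $f$ becomes a shift of the pairing between $\Gamma(T(z)_k,\E)$ and $\Gamma(T(z)_k,\E^\vee)$. Hence $X^T$ is
Lagrangian at $x$ whenever $T$ is oriented at $x$.

Finally, Lemma~\ref{lem:free} applied to $(S,1)$ gives a morphism of pairs $(\Sfinop,C_*)\to(\T^{\op},O)$, which takes $K$
to its Betti stack. Its composite with \eqref{eq:general} takes the point to $(X,\omega)$. By the same lemma, this composite
is the morphism of Construction~\ref{con:tr}.

It remains to see that bordisms go to oriented diagrams. As in \S\ref{sec:main}, it suffices to consider the box $\square$
for a thick core $N$ with its fundamental class. A dualizable sheaf on $(N_B)_R$ is a local system $\E\colon N\to\Perf_R$. By
Lemma~\ref{lem:boxes}(iii), the pairing to be tested is the cup product pairing between $C^*(N,\partial N;\E)$ and
$C^*(N;\E^\vee)$. This is perfect by Poincar\'e--Lefschetz duality.
\end{proof}

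\appendix

\section{Background}\label{sec:app}

Here we state the standard results used above.

\subsection{Higher Categories}\label{app:cat}

An \emph{$n$-uple Segal space} is an $n$-fold simplicial space satisfying the Segal condition in each variable. The inclusion
of $n$-fold Segal spaces among these has a right adjoint, which gives the \emph{underlying} $n$-fold Segal space. An
$(\infty,n)$-category is a complete $n$-fold Segal space, and completion is a localization preserving finite products
\cite[Proposition 4.12, Lemma 7.10]{Hau}.

For $\C$ with pullbacks, let $\SPAN_n(\C)_{\bj}$ be the space of cartesian functors $\Sigma^{\bj}\to\C$. This is an $n$-uple
Segal space, and its underlying $n$-fold Segal space $\Span_n(\C)$ is complete
\cite[Corollary 5.12, Proposition 5.14, Corollary 8.5]{Hau}. Both are natural for functors preserving pullbacks, and both
preserve products.

If $\mathcal P$ is semiadditive and $\mathcal X$ has finite products, then every functor $\mathcal P\to\mathcal X$ preserving
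finite products lifts to commutative monoids in $\mathcal X$, uniquely up to contractible choice \cite[\S2]{GGN}.

\subsection{Derived Algebraic Geometry}\label{app:dag}

Artin $S$-stacks are closed under finite limits. They have perfect cotangent complexes, which are compatible with base change.
For a field $k$ and a point $\Spec k\to S$, the functor $(Y,y)\mapsto\TT_yY$, from Artin $S$-stacks with a lift of this point
to $\Perf_k$, preserves finite limits \cite{TV}, \cite[\S4]{AG}. If $X$ and $X^T$ are Artin, the derivative of the evaluation
map identifies $\TT_fX^T$ with $\Gamma(T_k,f^*\TT_X)$; see \cite[\S2.1]{PTVV}. By Nakayama's lemma, a map of perfect complexes
is an equivalence if and only if it is one at every field-valued point.

For a map $R\to B$ of connective $\K$-algebras, the de Rham complex $\DR(B/R)$ is a graded mixed $R$-module whose weight $p$
part is $\Lambda^p\LL_{B/R}[-p]$. It is compatible with base change in $R$. For any map of stacks $Y\to Z$, the complex of
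relative closed $2$-forms is
\begin{equation}\label{eq:forms}
A(Y/Z)=\lim\,\hom\bigl(\K(2)[-2],\DR(B/R)\bigr).
\end{equation}
Here $\hom$ is taken in graded mixed complexes, and the limit is over commutative squares from $\Spec B\to\Spec R$ to $Y\to Z$.
We put $A(Y)=A(Y/S)$.

For Artin $Y\to Z$, the corresponding limit of weight $2$ parts is $\Gamma(Y,\Lambda^2\LL_{Y/Z})$
\cite[Proposition 1.14]{PTVV}, \cite{CPTVV}. Passing to the underlying $2$-form and evaluating at a point thus gives a map
\begin{equation}\label{eq:underlying}
A(Y)\longrightarrow(\TT_yY\otimes\TT_yY)^\vee,
\end{equation}
natural in $(Y,y)$. A closed $s$-shifted $2$-form is \emph{symplectic} if it induces an equivalence $\TT_Y\simeq\LL_Y[s]$.

\subsection{Manifolds}\label{app:mfd}

We use Ehresmann's theorem in the following form. Let $N$ be cut out of a manifold by finitely many conditions $g_h\geq0$ or
$g_h=0$, and let $f$ be a proper smooth map from $N$ to a product of intervals. Suppose that at each point of $N$ the map $f$,
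together with those $g_h$ that vanish there, is a submersion. Then $f$ is a trivial bundle, compatibly with the faces. As usual,
one lifts the coordinate vector fields to fields tangent to the hypersurfaces $g_h=0$, by a partition of unity, and integrates.

Poincar\'e--Lefschetz duality says that, for a compact oriented $m$-manifold $N$ and a local system $\E\colon N\to\Perf_R$, the
pairing
\[ C^*(N,\partial N;\E)\otimes C^*(N;\E^\vee)\xrightarrow{\ \cup\ }C^*(N,\partial N;R)\xrightarrow{\ [N]\ }R[-m] \]
is perfect. This is classical when $R$ is a field and $\E$ is concentrated in one degree; see for example \cite{Iv}. The case of
a general $\E$ over a field follows from its finite Postnikov filtration, since the adjoint of the pairing is a natural
transformation between exact functors of $\E$. The case of a general $R$ follows by passing to residue fields, since the complexes
involved are finite limits of perfect modules.

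\end{document}
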